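\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Analyticity of the Ising model on graphs of polynomial growth]{Analyticity of the low temperature Ising model on all transitive graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every quasi-transitive graph of polynomial growth, we show that the pressure, the spontaneous magnetization and all correlations of the plus state of the Ising model are analytic at every $\beta>\betac$. This comes from a zero-free region for the partition function which is uniform in the volume, allows all even finite range perturbations, and holds for arbitrary couplings above those of an ordered periodic model. In particular, the quenched pressure of a random ferromagnet on $\Z^d$ is analytic outside the Griffiths interval.
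\end{abstract}

\maketitle

\section{Introduction}

Is $\betac$ the only singularity of the Ising model in zero field? For finite range translation invariant couplings on $\Z^d$, Ott answered this positively for the pressure~\cite{Ott1,Ott2}, and D'Alimonte and Gassmann did so for the magnetization~\cite{DG}. At low temperature, these results come at the end of a long argument. It goes through slab percolation~\cite{Bod} (see also~\cite{Sev}), Pisztora's coarse graining~\cite{Pis}, exponential mixing of the random cluster measure~\cite{DGR} (see also~\cite{GPPS}), coupling from the past and a cluster expansion. Several of these steps use the geometry of $\Z^d$ and the periodicity of the couplings.

Here we treat all quasi-transitive graphs of polynomial growth, such as periodic lattices with no symmetry besides translations, or Cayley graphs of nilpotent groups. The couplings need not be periodic: it is enough that they exceed those of a periodic model with positive magnetization. For Bernoulli percolation, the passage from $\Z^d$ to polynomial growth is the work of Contreras, Martineau and Tassion~\cite{CMT} for the supercritical theory, and of Martineau and Panagiotis~\cite{MP} for analyticity, the latter extending~\cite{GP}. For the Ising model, the only non-perturbative analyticity results in the ordered phase that we know of, apart from those above, concern planar graphs. Among these, \cite{Lis} allows non-periodic couplings.

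None of the steps listed above is used, so we also obtain a short self-contained proof on $\Z^d$. There are two new ingredients. First, an inequality of Lebowitz shows that the ratio between the two-point functions with and without plus boundary conditions is Lipschitz, for a metric whose total mass is controlled by the size of the boundary. This gives long range order with free boundary conditions in thick sets of any shape, and it replaces slab percolation. Second, we exchange the spins of the complex model with those of an independent real copy. The exchange is local even inside a droplet of the minus phase, and it gives a contracting linear equation for complex expectations. This replaces the dynamics and the cluster expansion.

\section{Graphs of polynomial growth, Ising model and main results}

\subsection{Some notations}

Let $G=(V,E)$ be an infinite, connected, locally finite graph. Couplings $K:E\to(0,\infty)$ are \emph{periodic} if the automorphisms preserving $K$ have finitely many orbits on $V$, and \emph{transitive} if there is one orbit. We fix periodic couplings $K$. We write $\dist$ for the graph distance, $B(x,r)$ for the closed ball, and $X^r$ for the set of vertices at distance at most $r$ from $X$. A vertex set is identified with the subgraph it induces. A set of vertices or edges is \emph{$\ell$-connected} if any two of its elements are joined, within the set, by steps of length at most $\ell$.

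We assume that $G$ has polynomial growth which is not linear (for linear growth, $\betac=\infty$). Then $G$ is quasi-isometric to a Cayley graph of a nilpotent group, see~\cite{Tro} and~\cite[Theorem 5.11]{Woe}. It therefore has the following properties, which hold for such Cayley graphs and are invariant under quasi-isometries~\cite{CSC,BH}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} There is an integer $d\geq2$ with $cr^d\leq|B(x,r)|\leq Cr^d$ for all $x$ and $r\geq1$.
\item\label{G2} For $f:V\to\mathbb R$ and $B=B(x,r)$, with $f_B$ the mean of $f$ over $B$,
\[
\sum_{y\in B}|f(y)-f_B|\leq Cr\sum_{\{y,y'\}\in E,\ \{y,y'\}\subset B(x,Cr)}|f(y)-f(y')|.
\]
\item\label{G3} For some $\ell_0\geq1$, every cycle is a sum modulo $2$ of cycles of length at most $\ell_0$.
\end{enumerate}
Two consequences are proved in Appendix~\ref{app}.

Fix an integer $r_0\geq1$, and increase $\ell_0$ so that $\ell_0\geq2r_0$. Let $\mathcal A$ be the family of non-empty vertex sets of even cardinality and diameter at most $r_0$. It contains $E$. For $\sigma:V\to\{\pm1\}$ and $A$ finite, set $\sigma_A=\prod_{x\in A}\sigma_x$. The constants $c,C>0$ may depend on $G,K,r_0$ and on the parameter $\epsilon$ below, and on nothing else.

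\subsection{Ising model}

A finite set $\Lambda\subset V$ is \emph{admissible} if $V\setminus\Lambda$ is connected. By Lemma~\ref{lem:cuts}, $G$ has one end, so a finite set becomes admissible once the finite components of its complement are added to it. Let $E_\Lambda$ be the set of edges with an endpoint in $\Lambda$. Given $J:E\to(0,\infty)$, the Ising model with plus boundary conditions is the measure on configurations equal to $+1$ outside $\Lambda$ given by
\[
\mu^+_{\Lambda,J}(\sigma)=\frac1{Z^+_{\Lambda,J}}\exp\Big(\sum_{e\in E_\Lambda}J_e\sigma_e\Big).
\]
We write $\av{\cdot}^+_{\Lambda,J}$ for its expectation and $\av{\cdot}^+_J$ for the limit as $\Lambda\uparrow V$. We write $\av\cdot_{U,J}$ for the model on a finite set $U$ with free boundary conditions. The critical point and the pressure are
\[
\betac=\inf\{\beta:\av{\sigma_x}^+_{\beta K}>0\},\qquad
\psi(\beta)=\lim_{\Lambda\uparrow V}\frac1{|\Lambda|}\log Z^+_{\Lambda,\beta K}.
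\]
The first does not depend on $x$. The second is taken along any van Hove sequence, which can be chosen admissible.

We use Griffiths' inequalities freely. Correlations $\av{\sigma_A}$ are non-negative, and they increase when couplings are increased, edges are added, vertices are identified, or spins are conditioned to be $+1$. Moreover $\av{\sigma_A\sigma_B}\geq\av{\sigma_A}\av{\sigma_B}$, and in particular $\av{\sigma_x\sigma_w}\geq\av{\sigma_x\sigma_y}\av{\sigma_y\sigma_w}$. We also need Lebowitz' inequality~\cite{Leb}. If $\av\cdot$ is a ferromagnet in zero field on a finite graph, and $\av\cdot^*$ is the same measure conditioned on some spins being $+1$, then for all $A,B$,
\begin{equation}\label{eq:Leb}
\av{\sigma_A}^*-\av{\sigma_A}\geq\big|\av{\sigma_B}^*\av{\sigma_A\sigma_B}-\av{\sigma_B}\av{\sigma_A\sigma_B}^*\big|.
\end{equation}

\subsection{Results}

For complex numbers $z=(z_A)_{A\in\mathcal A}$, let
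\[
H_z(\sigma)=\sum_{A\in\mathcal A,\ A\cap\Lambda\neq\varnothing}z_A\sigma_A.
\]

\begin{theorem}\label{thm:main}
Suppose that $\av{\sigma_x}^+_K>0$, and let $\epsilon,\eta>0$. There is $\delta>0$ such that the following holds for all couplings $J\geq K+\epsilon$, all admissible $\Lambda$ and all $z$ with $\sup_A|z_A|\leq\delta$. Writing $\av\cdot=\av\cdot^+_{\Lambda,J}$, one has $\av{e^{H_z}}\neq0$, and every function $f$ of the spins in a set $S\subset\Lambda$ satisfies
\[
\bigg|\frac{\av{fe^{H_z}}}{\av{e^{H_z}}}-\av f\bigg|\leq e^{\eta|S|}\av{|f|^2}^{1/2}.
\]
\end{theorem}

The same method applies at high temperature.

\begin{theorem}\label{thm:high}
Suppose instead that $\av{\sigma_x}^+_{B(x,r),K}\leq e^{-cr}$ for all $x$ and all large $r$. Then the conclusion of Theorem~\ref{thm:main} holds for all couplings $0<J\leq K$.
\end{theorem}

\begin{corollary}\label{cor:periodic}
The pressure $\psi$ and the functions $\beta\mapsto\av f^+_{\beta K}$, for $f$ local, are analytic on $(\betac,\infty)$. The radius of analyticity at a given $\beta$ is bounded below independently of $f$. If $K$ is transitive, the same holds on $(0,\betac)$.
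\end{corollary}

\begin{proof}
Let $\betac<\beta'<\beta_0$. Apply Theorem~\ref{thm:main} with $\beta'K$ in place of $K$, with $J=\beta_0K$, and with $z_e=(\beta-\beta_0)K_e$ on edges and $z_A=0$ otherwise. On a complex disc around $\beta_0$ which depends neither on $\Lambda$ nor on $f$, the partition function does not vanish, and $\av f^+_{\Lambda,\beta K}$ is holomorphic and bounded uniformly in $\Lambda$. Taking $f=\sigma_e$ shows that the derivative of $|\Lambda|^{-1}\log Z^+_{\Lambda,\beta K}$ is uniformly bounded as well. These functions converge for real $\beta$, so Vitali's theorem applies. For transitive $K$ and $\beta_0<\betac$, the couplings $\beta_0K$ satisfy the hypothesis of Theorem~\ref{thm:high} by sharpness of the phase transition~\cite{DRT}, and we conclude in the same way.
\end{proof}

\begin{corollary}\label{cor:random}
Let $d\geq2$, and let $\betac$ be the critical point of $\Z^d$ with unit couplings. Let $(I_e)$ be a stationary ergodic family of couplings with values in $[a,b]\subset(0,\infty)$. The quenched pressure of the model with couplings $\beta I$ is analytic on $(0,\betac/b)\cup(\betac/a,\infty)$. So are the local expectations in the plus state, for every realization of $I$.
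\end{corollary}

\begin{proof}
Repeat the previous proof with $J=\beta_0I$ and $z_e=(\beta-\beta_0)I_e$. If $\beta_0a>\betac$, use Theorem~\ref{thm:main} with a constant $K\in(\betac,\beta_0a)$. If $\beta_0b<\betac$, use Theorem~\ref{thm:high} with $K=\beta_0b$. The disc does not depend on $I$.
\end{proof}

\subsection{Comments and related problems}

Corollary~\ref{cor:random} confines singularities in the temperature, of the kind discovered by Griffiths~\cite{Gri} in the field, to the interval $[\betac/b,\betac/a]$. On the square lattice, analyticity of the pressure outside this interval also follows from~\cite{Lis}. For periodic models on $\Z^d$, a bound on complex expectations which is exponential in the support, as in Theorem~\ref{thm:main}, was first obtained in~\cite{DG}, for the random cluster measure.

Several tools are borrowed. Integrating~\eqref{eq:Leb} over the temperature goes back to Lebowitz and Pfister~\cite{LP}. Exchanging clusters between two replicas is classical~\cite{CMR,She}, and the link between these clusters and double random currents is studied in~\cite{AHL,EHL}. Lower bounds on connections of currents which are uniform in the sources are also used in~\cite{GPPS}. Coarse connectedness of cuts is as in~\cite{Tim,CMT}. The last step of the proof is a fixed point argument of Kirkwood--Salsburg type.

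One expects Corollary~\ref{cor:periodic} to hold on every transitive graph, and we do not prove this. Polynomial growth is needed in two ways: stretched exponential estimates have to beat the volume of balls, and cuts have to split into coarsely connected pieces. Finally, \eqref{eq:Leb} is specific to the Ising model, so the method says nothing about Potts models with three or more colours.

\section{Two replicas}

From now on we fix an admissible $\Lambda$ and couplings $J$. We abbreviate $\mu=\mu^+_{\Lambda,J}$ and $\av\cdot=\av\cdot^+_{\Lambda,J}$. We refer to~\cite{DC} for the Edwards--Sokal coupling, random currents and the switching lemma.

\subsection{Clusters}

Let $\sigma,\sigma'$ be independent with law $\mu$, and call $s_x=\sigma_x\sigma'_x$ the \emph{colour} of $x$. Given the spins, define a random set $\omega$ of open edges as follows. Edges outside $E_\Lambda$ are open. An edge $e\in E_\Lambda$ with $\sigma_e=\sigma'_e=1$ is open with probability $1-e^{-4J_e}$, independently of the others. All remaining edges are closed. Let $\p,\e$ denote the joint law and expectation.

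The colour is constant on each cluster of $\omega$. Exactly one cluster is infinite: it contains $V\setminus\Lambda$ and has colour $+1$. Given $s$, the configuration $\sigma$ is an Ising model with couplings $J_e(1+s_e)$, and $(\sigma,\omega)$ is its Edwards--Sokal coupling. Hence:
\begin{equation}\label{eq:ES}
\text{given $(s,\omega)$, the signs of $\sigma$ on the finite clusters are independent and uniform.}
\end{equation}

\subsection{Random currents}

A current is a map $n:E_\Lambda\to\mathbb N$, with weight $\prod_eJ_e^{n_e}/n_e!$. Its sources are the vertices of $\Lambda$ with odd degree. For a finite set $A$, let $\bfP^A$ be the law of two independent currents $n_1,n_2$ with source sets $A\cap\Lambda$ and $\varnothing$. Call an edge open if it lies outside $E_\Lambda$ or if $n_1+n_2>0$ on it. Under $\bfP^A$, let $s$ be obtained by giving the colour $+1$ to the infinite cluster and independent uniform colours to the finite ones.

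Two vertices of a finite connected set $N$ are \emph{linked in $N$} if they are joined by an open path in $N$ after all vertices of $N\setminus\Lambda$ have been identified. Linked vertices are in the same cluster.

\begin{lemma}\label{lem:currents}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every function $F$, $\e[\sigma_AF(s)]=\av{\sigma_A}\,\bfE^A[F(s)]$.
\item The set $\omega$ stochastically dominates the set of open edges under $\bfP^\varnothing$.
\item Under $\bfP^A$, and given both currents on all edges not contained in $N$, two vertices $x,y\in N$ are linked in $N$ with probability at least $\av{\sigma_x\sigma_y}_{N,J}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=n_1+n_2$, seen as a multigraph with $|n|$ edges and $k$ finite clusters. It has $2^{|n|-|\Lambda|+k}$ sub-multigraphs with even degrees in $\Lambda$, and each colouring has probability $2^{-k}$. So the weight of $(n,s)$ is
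\[
2^{-|\Lambda|}\,\ind\{n\text{ has sources }A\cap\Lambda\}\prod_e\frac{(J_e(1+s_e))^{n_e}}{n_e!}.
\]
The sum over $n$ equals $4^{-|\Lambda|}\sum_\sigma\sigma_A\exp(\sum_eJ_e(1+s_e)\sigma_e)$, which gives (i) after normalization.

If $A=\varnothing$, the same formula shows that $s$ has the same law as under $\p$, and that given $s$, the current $n$ is a sourceless current for the couplings $J_e(1+s_e)$. The random cluster configuration of an Ising model is the union of the trace of its sourceless current and an independent percolation~\cite{LW}. This proves (ii).

For (iii), let $\tilde N$ be $N$ with the vertices of $N\setminus\Lambda$ identified. The conditioned currents are independent currents on $\tilde N$, with some even source sets $A_1,A_2$. By the switching lemma, $x$ and $y$ are connected with probability
\[
\frac{\av{\sigma_{A_1}\sigma_x\sigma_y}_{\tilde N,J}\,\av{\sigma_{A_2}\sigma_x\sigma_y}_{\tilde N,J}}{\av{\sigma_{A_1}}_{\tilde N,J}\,\av{\sigma_{A_2}}_{\tilde N,J}}
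\geq\av{\sigma_x\sigma_y}_{\tilde N,J}^2\geq\av{\sigma_x\sigma_y}_{N,J}^2.\qedhere
\]
\end{proof}

\section{Order with free boundary conditions}

Throughout this section, $m=\min_x\av{\sigma_x}^+_K$ is positive. Here and below, $R$ is a large perfect square and $L=\sqrt R$. We prove the following substitute for slab percolation.

\begin{theorem}\label{thm:thick}
Let $X$ be an $\ell_0$-connected subset of a ball of radius $3R^3$, and let $N=X^L$. If $R$ is large enough, then for all $x,y\in N$,
\[
\av{\sigma_x\sigma_y}_{N,K+\epsilon}\geq(\log R)^{-C}.
\]
\end{theorem}

We shall raise the couplings a bounded number of times, each time by $t=\epsilon/(28d+1)$.

\subsection{Releasing plus spins}

Given lengths $\Delta(e)\geq0$, let $\dist_\Delta^U(x,y)$ be the least total length of a path from $x$ to $y$ inside $U$. Let $\Delta(U)$ be the total length of the edges contained in $U$.

\begin{lemma}\label{lem:release}
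Let $H$ be a finite vertex set with ferromagnetic couplings $I$, and let $P,U\subset H$. Suppose that $\av{\sigma_x\mid\sigma\equiv1\text{ on }P}_{H,I}\geq m_0>0$ for all $x\in U$. Then there are lengths $\Delta$ with $\Delta(H)\leq|P|/t$ such that, for all $x,y\in U$,
\[
\av{\sigma_x\sigma_y}_{H,I+t}\geq m_0^2-m_0^{-2}\dist^U_\Delta(x,y).
\]
\end{lemma}

\begin{proof}
For $u\in[0,t]$, write $\av\cdot_u=\av\cdot_{H,I+u}$, and let $\av\cdot^*_u$ be this measure conditioned on $\sigma\equiv1$ on $P$. The event we condition on has probability $p(u)=\av{\prod_{x\in P}\frac{1+\sigma_x}2}_u\in[2^{-|P|},1]$, and
\[
\frac{d}{du}\log p(u)=\sum_{e\subset H}\big(\av{\sigma_e}^*_u-\av{\sigma_e}_u\big).
\]
So there is $u\in[0,t]$ for which the non-negative numbers $\Delta(e)=\av{\sigma_e}_u^*-\av{\sigma_e}_u$ have sum at most $|P|/t$.

Fix $x\in U$ and set $\rho(y)=\av{\sigma_x\sigma_y}_u/\av{\sigma_x\sigma_y}_u^*$. For $y\in U$ the denominator is at least $m_0^2$. For an edge $e=\{y,y'\}\subset U$, inequality~\eqref{eq:Leb} with $A=e$ and $\sigma_B=\sigma_x\sigma_y$ gives
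\[
|\rho(y)-\rho(y')|\leq\frac{\Delta(e)}{\av{\sigma_x\sigma_y}_u^*\av{\sigma_x\sigma_{y'}}_u^*}\leq m_0^{-4}\Delta(e).
\]
Since $\rho(x)=1$, we get $\rho(y)\geq1-m_0^{-4}\dist^U_\Delta(x,y)$. Finally $\av{\sigma_x\sigma_y}_t\geq\av{\sigma_x\sigma_y}_u\geq m_0^2\rho(y)$.
\end{proof}

\subsection{Order in balls}

\begin{lemma}\label{lem:balls}
There are $\kappa\geq1$ and $c_0>0$ such that $\av{\sigma_v\sigma_w}_{B(v,\kappa r),K+t}\geq c_0$ whenever $r\geq1$ and $\dist(v,w)\leq r$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be small, $r\geq1$ and $M=\lceil r/\theta\rceil$. By~\ref{G1}, some sphere $P$ around a vertex $o$, of radius $M'\in[M,2M]$, has at most $CM^{d-1}$ vertices. Lemma~\ref{lem:release} applies with $H=U=B(o,M')$, $I=K$ and $m_0=m$. It gives lengths with $\Delta(H)\leq CM^{d-1}$. By Lemma~\ref{lem:segment} applied to the set $B(o,M/2)$, there is a vertex $x$ in this set for which the mean of $\dist_\Delta^H(x,\cdot)$ over $B(x,r)$ is at most $CrM^{d-1}/M^d\leq C\theta$. By Markov's inequality,
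\begin{equation}\label{eq:hub}
\av{\sigma_x\sigma_y}_{B(x,3M),K+t}\geq m^2/2\quad\text{for all but a fraction $C\theta$ of the $y\in B(x,r)$.}
\end{equation}
By periodicity, there is $D_0$, independent of $r$, such that every vertex is within distance $D_0$ of a vertex $x$ satisfying~\eqref{eq:hub}.

Now let $\dist(v,w)\leq r$. Choose $x_v,x_w$ within distance $D_0$ of $v,w$ and satisfying~\eqref{eq:hub} for the radius $r'=2(r+2D_0)$. The two balls of radius $r'$ around $x_v$ and $x_w$ both contain $B(x_v,r'/2)$. If $\theta$ is a small enough constant, \ref{G1} shows that some $y$ in this last ball satisfies the inequality in~\eqref{eq:hub} for both $x_v$ and $x_w$. Apply Griffiths' inequality along $v,x_v,y,x_w,w$. This gives the claim with $c_0=(\tanh\min K)^{2D_0}m^4/4$.
\end{proof}

\subsection{Order along chains}

Let $C_1=4C_0+1$, with $C_0$ from Lemma~\ref{lem:segment}, and let $\lambda=\kappa C_1$. An \emph{$\ell$-chain of length $n$} consists of vertices $x_0,\dots,x_n$ and radii $r_0',\dots,r_n'\geq\ell$ such that
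\begin{itemize}
\item $\dist(x_i,x_{i+1})\leq r'_i$ and $r'_{i+1}/r'_i\in[1/2,2]$;
\item no vertex belongs to more than $\ell^{1/2}$ of the balls $B(x_i,\lambda r'_i)$.
\end{itemize}
Its \emph{support} is the union of these balls.

\begin{lemma}\label{lem:chains}
If $\ell$ is large enough, every $\ell$-chain of length $n\leq\ell^{7d}$ with support $H$ satisfies $\av{\sigma_{x_0}\sigma_{x_n}}_{H,K+\epsilon}\geq c$.
\end{lemma}

\begin{proof}
We show by induction on $j=0,\dots,28d$ that chains of length at most $\ell^{j/4}$ satisfy $\av{\sigma_{x_0}\sigma_{x_n}}_{H,K+(j+1)t}\geq c_j$, for constants $c_j>0$. The case $j=0$ is Lemma~\ref{lem:balls}.

Assume the claim for $j$, and let $n\leq\ell^{(j+1)/4}$. Let $P$ be the set of $x_i$ with $i$ a multiple of $\lfloor\ell^{j/4}\rfloor$, so that $|P|\leq3\ell^{1/4}$. Let $U=\bigcup_iB(x_i,C_1r'_i)$ and $I=K+(j+1)t$. By Lemma~\ref{lem:balls} and the induction hypothesis for subchains, each $y\in U$ satisfies $\av{\sigma_y\sigma_x}_{H,I}\geq c_0c_j$ for some $x\in P$. Conditioning the spins of $P$ to be $+1$ increases this correlation and turns it into the magnetization at $y$. So Lemma~\ref{lem:release} applies with $m_0=c_0c_j$, and it gives lengths with $\Delta(H)\leq C\ell^{1/4}$.

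Choose $y_i$ uniformly in $B(x_i,r'_i)$, independently for each $i$. Then $y_{i+1}\in B(y_i,4r'_i)$. By Lemma~\ref{lem:segment} and~\ref{G1}, the mean of $\dist^U_\Delta(y_i,y_{i+1})$ is at most $C(r'_i)^{1-d}\Delta(B(x_i,C_1r'_i))$. We sum over $i$, using $d\geq2$ and the bound on overlaps. The mean of $\dist_\Delta^U(y_0,y_n)$ is then at most
\[
C\ell^{-1}\ell^{1/2}\Delta(H)\leq C\ell^{-1/4}.
\]
For large $\ell$, some choice of $y_0,y_n$ therefore has $\av{\sigma_{y_0}\sigma_{y_n}}_{H,I+t}\geq m_0^2/2$. Lemma~\ref{lem:balls} joins $x_0$ to $y_0$ and $y_n$ to $x_n$, so we may take $c_{j+1}=c_0^2m_0^2/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thick}}

All correlations in this proof are taken in $N$, with couplings $K+\epsilon$.

First let $v,v'\in X$, and set $\ell=L/\lambda$. Take a shortest sequence in $X$ from $v$ to $v'$ with steps of length at most $\ell$. Non-consecutive terms are more than $\ell$ apart, so the balls of radius $\lambda\ell=L$ around the terms have bounded overlap. The sequence has at most $|X|\leq CR^{3d}\leq\ell^{7d}$ terms. With all radii equal to $\ell$, it is an $\ell$-chain supported in $N$. Thus $\av{\sigma_v\sigma_{v'}}\geq c$.

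Next let $x\in N$, and choose $v\in X$ with $T=\dist(x,v)\leq L$. Let $\gamma$ be a geodesic from $x=\gamma(0)$ to $v=\gamma(T)$. Then $B(\gamma(u),u)\subset B(v,T)\subset N$ for every $u\leq T$. Set $u_0=0$ and
\[
u_{i+1}=\min\big(T,\ u_i+\max(1,\lfloor u_i/\lambda\rfloor)\big),\qquad x_i=\gamma(u_i),\qquad r'_i=u_i/\lambda,
\]
and stop when $u_i=T$. There are at most $C\log R$ steps, and at most $C\log\log R$ of them have $r'_i<(\log R)^3$. Each of the latter satisfies $\av{\sigma_{x_i}\sigma_{x_{i+1}}}\geq c$: use Lemma~\ref{lem:balls} if $r'_i\geq1$, and a single edge otherwise. The remaining steps, if there are any, form a $(\log R)^3$-chain supported in $N$. Hence $\av{\sigma_x\sigma_v}\geq(\log R)^{-C}$.

Griffiths' inequality along $x,v,v',y$ finishes the proof.\qed

\section{Coarse colouring: construction and properties}

Call a cluster of $\omega$ \emph{large} if its diameter for the distance of $G$ exceeds $2R^3$, and \emph{small} otherwise. The edges in $B(x,2R^3+1)$ determine whether the cluster of $x$ is small, and determine this cluster if it is. Set $D=10R^3$. In this section we recolour the small clusters so that changes of colour become rare.

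\begin{theorem}\label{thm:colouring}
Assume the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:high}. For $R$ large enough, uniformly in $\Lambda$ and $J$, there are a map $\chi:V\to\{\pm1\}$ and a set of \emph{bad} vertices, both functions of $(s,\omega)$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\chi$ is constant on clusters and equals $s$ on large clusters.
\item The value $\chi(x)$ depends only on $(s,\omega)$ in $B(x,5R^3)$.
\item If $\{x,y\}\in E$ and $\chi(x)\neq\chi(y)$, then $B(x,D)$ contains a bad vertex.
\item If $o_1,\dots,o_q$ are at mutual distance at least $D$, then
\[
\p(o_1,\dots,o_q\text{ are all bad})\leq\exp(-qR^{1/3}).
\]
\end{enumerate}
\end{theorem}

Until Section~\ref{sec:pieces} we assume the hypotheses of Theorem~\ref{thm:main}. We also fix $o_1,\dots,o_q$ as in (d). Let $N$ be any set as in Theorem~\ref{thm:thick}. By that theorem and Lemma~\ref{lem:currents}(iii), two given vertices of $N$ are linked in $N$ with probability at least
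\[
p=(\log R)^{-C},
\]
whatever the sources and the currents on the edges not contained in $N$. We use the cuts and their sign functions $\phi_\Gamma$ from Lemma~\ref{lem:cuts}. The set of endpoints of the edges of $\Gamma$ is denoted $V(\Gamma)$.

\subsection{Large clusters are everywhere}

Call $o$ a \emph{hole} if no large cluster meets $B(o,R-1)$.

\begin{lemma}\label{lem:holes}
For $R$ large, $\p(o_1,\dots,o_q\text{ are all holes})\leq\exp(-qR^{2/5})$.
\end{lemma}

\begin{proof}
Fix $o$. By periodicity and compactness, there is a bi-infinite geodesic $\gamma$ with $\dist(\gamma(0),o)\leq C$. Let $o'=\gamma(-R^7)$. For $1\leq k\leq R/(8L)$, set $v_k=\gamma(4Lk)$ and consider the edge boundary of $B(o',R^7+4Lk)$. The part of $\gamma$ going forward from $o'$ crosses this cut exactly once, at the edge leaving $v_k$. Let $\Gamma_k$ be the $\ell_0$-connected component of the cut which contains that edge. Then $\phi_{\Gamma_k}(o')=-1$.

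If $\Gamma_k$ were contained in $B(v_k,2R^3)$, Lemma~\ref{lem:cuts} would give $\phi_{\Gamma_k}=1$ outside $B(v_k,CR^6)$, and in particular at $o'$. So $V(\Gamma_k)$ contains a sequence with steps of length at most $\ell_0$ from $v_k$ to a vertex $v'_k$ at distance more than $2R^3$ from $v_k$. Stop the sequence at the first such vertex, and let $N_k$ be its $L$-neighbourhood.

Theorem~\ref{thm:thick} applies to each $N_k$. These sets are contained in $B(o,4R^3)$. They are disjoint, as one sees from the distance to $o'$. If $v_k$ and $v'_k$ are linked in $N_k$, they lie in a cluster of diameter more than $2R^3$ which meets $B(o,R-1)$.

The sets built around different $o_j$ are also disjoint. So under $\bfP^\varnothing$, the probability that some $o_j$-link succeeds for no $j$ is at most $(1-p)^{q\lfloor R/(8L)\rfloor}$. By Lemma~\ref{lem:currents}(ii), this bounds the probability that all $o_j$ are holes, and it is at most $\exp(-qR^{2/5})$ for $R$ large.
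\end{proof}

\subsection{Nearby large clusters have the same colour}

Call $o$ a \emph{conflict} if two large clusters of opposite colours meet $B(o,R)$.

\begin{lemma}\label{lem:conflicts}
For $R$ large, $\p(o_1,\dots,o_q\text{ are all conflicts})\leq\exp(-qR^{2/5})$.
\end{lemma}

\begin{proof}
If all $o_j$ are conflicts, we can find $x_j,x'_j\in B(o_j,R)$, and $y_j,y'_j$ at distance $R^3+1$ from $o_j$, such that
\begin{equation}\label{eq:arms}
x_j\leftrightarrow y_j,\qquad x'_j\leftrightarrow y'_j,\qquad s_{x_j}\neq s_{x'_j}\qquad\text{for all }j,
\end{equation}
where connections are in $\omega$. These $4q$ vertices are distinct, and there are at most $(CR^{8d})^q$ choices for them. Fix one choice, and let $A$ be the set of these vertices.

By~\eqref{eq:ES}, $\e[\sigma_A\mid s,\omega]$ is the indicator that every finite cluster contains an even number of points of $A$. It equals $1$ on the event~\eqref{eq:arms}. By Lemma~\ref{lem:currents}(i), the probability of~\eqref{eq:arms} is thus at most
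\[
\e\Big[\sigma_A\prod_j\ind\{s_{x_j}\neq s_{x'_j}\}\Big]\leq\bfP^A(x_j\nleftrightarrow x'_j\text{ for all }j).
\]
Under $\bfP^A$, the cluster of a point of $A$ is infinite or contains another point of $A$. So if $x_j\nleftrightarrow x'_j$, the clusters of $x_j$ and $x_j'$ both leave $B(o_j,R^3)$. We now give them many chances to meet.

Fix $j$ and drop it from the notation. For $1\leq k\leq R/(4L)$, set $t_k=R+4Lk$. By Lemma~\ref{lem:cuts}, the edge boundary of $B(o,t_k)$ has an $\ell_0$-connected component $\Gamma_k$ with $\phi_{\Gamma_k}(o)=-1$. The set $I_k=\{\phi_{\Gamma_k}=-1\}$ satisfies
\[
B(o,t_k)\subset I_k\subset B(o,CR^2)\subset B(o,R^3).
\]
The sets $N_k=V(\Gamma_k)^L$ are connected, pairwise disjoint and disjoint from $B(o,R)$. Theorem~\ref{thm:thick} applies to each of them.

We claim that $N_l\cap I_k=\varnothing$ for $l>k$. Since $N_l$ is connected and contains no edge of $\Gamma_k$, it lies in $I_k$ or in its complement. The infinite component of $V\setminus I_k$ contains a vertex of $V(\Gamma_k)$, and this vertex belongs to $B(o,t_k+1)\subset I_l$. A path from it to infinity inside $V\setminus I_k$ must cross $\Gamma_l$. This proves the claim.

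An open path from $x$ which leaves $B(o,R^3)$ crosses $\Gamma_k$, and stays in $I_k$ up to its first visit to $N_k$. Fix an order on $V$. Let $w_k$ be the first vertex of $N_k$, if there is one, which can be reached from $x$ by an open path in $I_k$ meeting $N_k$ only at its end. Define $w'_k$ in the same way from $x'$. Let $\mathcal E_k$ be the event that $w_k$ and $w'_k$ exist and are not linked in $N_k$. Then $x\nleftrightarrow x'$ implies $\mathcal E_k$ for all $k$.

The vertices $w_k,w'_k$ do not depend on the edges contained in $N_k$. Given all other edges, $\mathcal E_k$ therefore has probability at most $1-p$. By the claim, $\mathcal E_1,\dots,\mathcal E_{k-1}$ do not depend on the edges contained in $N_k$ either, and neither do the events attached to other values of $j$. Successive conditioning gives
\[
\bfP^A(x_j\nleftrightarrow x'_j\text{ for all }j)\leq(1-p)^{q\lfloor R/(4L)\rfloor}.
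\]
Multiplying by $(CR^{8d})^q$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:colouring}}\label{sec:pieces}

\subsubsection*{Low temperature}
Call a vertex bad if it is a hole or a conflict. If $o_1,\dots,o_q$ are bad, at least half of them are bad for the same reason. Lemmas~\ref{lem:holes} and~\ref{lem:conflicts} then bound the probability in (d) by $2^{q+1}\exp(-qR^{2/5}/2)$, which is small enough for $R$ large.

Let $\hat s(o)$ be the colour of the vertex of $B(o,R)$ closest to $o$ among those belonging to large clusters. Ties are broken by the order on $V$, and $\hat s(o)=1$ if there is no such vertex. On a large cluster, set $\chi=s$. On a small cluster, let $\chi$ be the value of $\hat s$ at its first vertex. Properties (a) and (b) are immediate.

If $o$ and $o'$ are adjacent and not bad, some large cluster meets $B(o,R-1)\subset B(o',R)$, and both $\hat s(o)$ and $\hat s(o')$ equal its colour. So if $B(x,2R^3+1)$ contains no bad vertex, $\hat s$ is constant on this ball, and $\chi$ takes that constant value at $x$ and at its neighbours. This proves (c).

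\subsubsection*{High temperature}
Set $\chi=s$ on large clusters and $\chi=1$ on small ones. Call $x$ bad if $\chi(x)=-1$. Only (d) needs a proof.

If all $o_j$ are bad, each is connected in $\omega$ to some $y_j$ at distance $R^3+1$, and $s=-1$ on the set $A=\{o_j,y_j:j\leq q\}$. In particular $A\subset\Lambda$. Let $\mathcal C$ be the infinite cluster of the currents. As in Lemma~\ref{lem:conflicts}, for a given choice of the $y_j$ this event has probability at most
\[
\av{\sigma_A}\,\bfP^A(A\cap\mathcal C=\varnothing)=\bfE^\varnothing\big[\ind\{A\cap\mathcal C=\varnothing\}\av{\sigma_A}_{\Lambda\setminus\mathcal C,J}\big]\leq\av{\sigma_A}^+_K.
\]
The equality is obtained by fixing $\mathcal C$ and summing over the currents on $\Lambda\setminus\mathcal C$. Conditioning on the spins outside the balls $B(o_j,R)$ shows that
\[
\av{\sigma_A}^+_K\leq\prod_j\av{\sigma_{o_j}}^+_{B(o_j,R),K}\leq e^{-cRq}.
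\]
There are at most $(CR^{3d})^q$ choices for the $y_j$, and (d) follows.\qed

\section{Proof of the main result}

We deduce Theorems~\ref{thm:main} and~\ref{thm:high} from Theorem~\ref{thm:colouring}. Decreasing $\eta$ only strengthens their conclusion, so we take $\eta=D^{-d}$, with $R$ as large as needed. Let $|z_A|\leq\delta\leq\eta$, and set
\[
u(f)=\av{fe^{H_z}}.
\]
Sums and products over $A$ run over the sets of $\mathcal A$ which meet $\Lambda$. We write $\|\cdot\|$ for the norm of $L^2(\p)$.

\subsection{Exchanging the replicas}

Fix $S\subset\Lambda$. The map $\chi$ equals $1$ outside $\Lambda$, so the edges across which it changes sign form a cut. Call the $\ell_0$-connected components of this cut \emph{contours}. By Lemma~\ref{lem:cuts}, $\chi=\prod_\Gamma\phi_\Gamma$, where the product is over all contours. Let $\mathcal G$ be the set of contours for which $\phi_\Gamma=-1$ somewhere on $S$. Define
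\[
\phi^0(x)=\begin{cases}s_x\chi(x)&\text{if the cluster of $x$ meets $S$,}\\1&\text{otherwise,}\end{cases}
\qquad\qquad\phi=\phi^0\prod_{\Gamma\in\mathcal G}\phi_\Gamma.
\]
By property (a), contours consist of closed edges, and $\phi^0=1$ on large clusters. So $\phi$ is a function of $(s,\omega)$ which is constant on clusters and equal to $1$ on the infinite one. On $S$ we have $\phi=s\chi\cdot\chi=s$, that is, $\phi\sigma=\sigma'$.

By~\eqref{eq:ES}, $\phi\sigma$ has the same law as $\sigma$. Hence every function $f$ of the spins in $S$ satisfies
\begin{equation}\label{eq:swap}
u(f)=\e\big[f(\phi\sigma)e^{H_z(\phi\sigma)}\big]=\e\big[f(\sigma')\,e^{H_z(\sigma)}\,W\big],\qquad
W=\exp\Big(-2\sum_{A:\ \phi_A=-1}z_A\sigma_A\Big).
\end{equation}
Because the sets $A$ are even, flipping a whole droplet contributes to $W$ only along its boundary.

\subsection{Expansion of the weight}

Say that a random variable \emph{lives on $T$} if it depends only on $\sigma$ and $\sigma'$ in $T$ and on the edges of $\omega$ contained in $T$.

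\begin{lemma}\label{lem:expansion}
One can choose $R$, and then $\delta>0$, independently of $\Lambda$, $J$ and $S$, so that $W=1+\sum_\alpha W_\alpha$. Here the sum is finite, $W_\alpha$ lives on a deterministic finite set $T_\alpha$, and
\[
\sum_\alpha\|W_\alpha\|\,e^{\eta|T_\alpha|}\leq\tfrac14e^{\eta|S|}.
\]
\end{lemma}

\begin{proof}
\emph{Factorization.} Let $A\in\mathcal A$ and $x\in A$. If $(\phi_\Gamma)_A=-1$, then $\phi_\Gamma$ is not constant on $A$, because $|A|$ is even. So $\Gamma$ has an edge in $B(x,r_0)$. Since $\ell_0\geq2r_0$, this happens for at most one contour. Therefore
\[
\ind\{\phi_A=-1\}=\ind\{\phi^0_A=-1\}+\sum_{\Gamma\in\mathcal G}\ind\{(\phi_\Gamma)_A=-1\}\,\phi^0_A.
\]
It follows that $W=\prod_A(1+a_A)\prod_{\Gamma\in\mathcal G}(1+b_\Gamma)$, where
\[
a_A=\exp\big(-2z_A\sigma_A\ind\{\phi^0_A=-1\}\big)-1,\qquad
b_\Gamma=\exp\Big(-2\sum_{A:\ (\phi_\Gamma)_A=-1}z_A\sigma_A\phi^0_A\Big)-1.
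\]
We have $|a_A|\leq3\delta$. Moreover $a_A=0$ unless $A$ belongs to the family $\mathcal A_S$ of sets within distance $2R^3$ of $S$, and $|\mathcal A_S|\leq CD^d|S|$. By property (b), $a_A$ lives on the $D$-neighbourhood of $A$. For a deterministic cut $\Gamma$, the variable $\ind\{\Gamma\in\mathcal G\}b_\Gamma$ lives on $V(\Gamma)^D$.

\emph{Grouping the terms.} Let $\mathcal N$ be a maximal set of vertices at mutual distance at least $D$. Join two points of $\mathcal N$ when they are within distance $3D$. By~\ref{G1}, this graph has degree bounded independently of $D$. For a contour $\Gamma$, the set $Y(\Gamma)=\mathcal N\cap V(\Gamma)^D$ is connected in this graph, and $V(\Gamma)\subset Y(\Gamma)^D$. For $F\subset\mathcal A_S$ and finite $Y\subset\mathcal N$, define
\[
W_{F,Y}=\prod_{A\in F}a_A\sum_{\substack{\mathcal G'\subset\mathcal G\\ \bigcup_{\Gamma\in\mathcal G'}Y(\Gamma)=Y}}\ \prod_{\Gamma\in\mathcal G'}b_\Gamma.
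\]
Then $W=\sum_{F,Y}W_{F,Y}$ and $W_{\varnothing,\varnothing}=1$. Only finitely many terms are not identically zero, since contours are contained in $E_\Lambda$. The variable $W_{F,Y}$ lives on the union $T_{F,Y}$ of $Y^{2D}$ and the $D$-neighbourhoods of the sets in $F$. As $\eta=D^{-d}$, we have $e^{\eta|T_{F,Y}|}\leq C^{|F|+|Y|}$.

\emph{Size of one term.} The inner sum is bounded in modulus by $\prod(1+|b_\Gamma|)$, the product being over the contours with $Y(\Gamma)\subset Y$. Each $A$ appears in at most one $b_\Gamma$, and then lies in $Y^{2D}$. So the inner sum is at most $\exp(C\delta D^d|Y|)\leq C^{|Y|}$ in modulus.

By property (c), this sum vanishes unless every $y\in Y$ is within distance $2D$ of a bad vertex. Choose $Y'\subset Y$ with $|Y'|\geq c|Y|$ whose points are at mutual distance at least $5D$. By property (d) and a union bound, the sum is non-zero with probability at most $(CD^d)^{|Y'|}\exp(-R^{1/3}|Y'|)$. For $R$ large, we obtain
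\[
\|W_{F,Y}\|\,e^{\eta|T_{F,Y}|}\leq(C\delta)^{|F|}\exp\big(-cR^{1/3}|Y|\big).
\]

\emph{Summation.} Suppose that $W_{F,Y}$ is not identically zero, and let $Y_0$ be a connected component of $Y$ with $k$ points. It contains $Y(\Gamma)$ for some cut $\Gamma$ such that $\phi_\Gamma=-1$ somewhere on $S$. For any $y\in Y_0$, we have $\Gamma\subset B(y,4Dk)$. By Lemma~\ref{lem:cuts}, $y$ is within distance $C(Dk)^2$ of $S$. So there are at most $|S|(Dk)^{2d}C^k$ possibilities for $Y_0$. Consequently
\[
\sum_{F,Y}\|W_{F,Y}\|\,e^{\eta|T_{F,Y}|}\leq\exp\Big(C\delta D^d|S|+|S|\sum_{k\geq1}(Dk)^{2d}C^ke^{-cR^{1/3}k}\Big).
\]
Recall that $D=10R^3$. Fix $R$ so large that the series is at most $\eta/4$, and then $\delta\leq\eta$ so small that $C\delta D^d\leq\eta/4$. After removing the term $F=Y=\varnothing$, the sum is at most $e^{\eta|S|/2}-1\leq\frac14e^{\eta|S|}$.
\end{proof}

\subsection{Absence of zeros and analyticity}

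Let $f$ depend on the spins in $S$, and set $f_\alpha(\sigma)=\e[f(\sigma')W_\alpha\mid\sigma]$. This function depends only on the spins in $T_\alpha\cap\Lambda$. Since $\sigma'$ is independent of $\sigma$, the conditional Cauchy--Schwarz inequality gives $\|f_\alpha\|\leq\|f\|\,\|W_\alpha\|$. By~\eqref{eq:swap} and Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:KS}
u(f)=\av f\,u(1)+\sum_\alpha u(f_\alpha).
\end{equation}
Let $Q$ be the smallest number such that
\[
|u(f)-\av f\,u(1)|\leq Q\,e^{\eta|S|}\|f\|
\]
for all $S\subset\Lambda$ and all functions $f$ of the spins in $S$. It is finite because $\Lambda$ is finite. By its definition,
\[
|u(f_\alpha)|\leq\big(Q+|u(1)|\big)e^{\eta|T_\alpha|}\|f_\alpha\|.
\]
Inserting this in~\eqref{eq:KS} and using Lemma~\ref{lem:expansion}, we get $Q\leq\frac14(Q+|u(1)|)$. Hence $Q\leq|u(1)|/3$.

If $u(1)$ were zero, then $Q=0$ and $u$ would vanish identically. This is impossible, since $u$ takes the value $\mu(\sigma)e^{H_z(\sigma)}\neq0$ on the indicator of a configuration $\sigma$. So $u(1)\neq0$. Dividing the inequality that defines $Q$ by $|u(1)|$ proves Theorems~\ref{thm:main} and~\ref{thm:high}.\qed

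\appendix
\section{Two geometric lemmas}\label{app}

A \emph{cut} is a finite set of edges which meets every cycle an even number of times.

\begin{lemma}\label{lem:cuts}
For every cut $\Gamma$, there is a unique map $\phi_\Gamma:V\to\{\pm1\}$ which changes sign exactly across the edges of $\Gamma$ and equals $1$ outside a finite set. If $\Gamma$ is contained in $B(o,r)$, with $r\geq1$, then $\phi_\Gamma=1$ outside $B(o,Cr^2)$. The $\ell_0$-connected components of $\Gamma$ are cuts, and $\phi_\Gamma$ is the product of their sign functions.
\end{lemma}

\begin{proof}
A map $\phi$ with the prescribed sign changes exists, and is unique up to a global sign. Let $\rho=\lceil C'r^2\rceil$ with $C'$ large. If $\dist(o,x)=\rho$, then $\phi$ is constant on $B(x,\rho/2)$. Suppose that two such vertices have opposite signs. Then \ref{G1} and~\ref{G2} on $B(o,2\rho)$ give
\[
c\rho^d\leq C\rho|\Gamma|\leq C\rho r^d.
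\]
Since $d\leq2(d-1)$, this is false for $C'$ large. So $\phi$ is constant on the sphere of radius $\rho$. Every vertex further away is joined to this sphere by a geodesic avoiding $\Gamma$, which proves the first two claims.

A cycle of length at most $\ell_0$ meets at most one $\ell_0$-connected component of $\Gamma$, so it meets each component evenly. By~\ref{G3}, each component is a cut. The product formula follows from uniqueness.
\end{proof}

\begin{lemma}\label{lem:segment}
There is $C_0\geq1$ such that, for all lengths $\Delta\geq0$, all $r\geq1$, all finite $X\subset V$ and all $U\supset X^{C_0r}$,
\[
\sum_{x\in X}\frac1{|B(x,r)|}\sum_{y\in B(x,r)}\dist_\Delta^U(x,y)\leq Cr\,\Delta(X^{C_0r}).
\]
\end{lemma}

\begin{proof}
Fix $x\in X$ and let $f=\dist^U_\Delta(x,\cdot)$. Then $f\geq0$, $f(x)=0$, and $f$ varies by at most $\Delta(e)$ across an edge $e\subset U$. By~\ref{G1} and~\ref{G2}, the means of $f$ over $B(x,2^k)$ and $B(x,2^{k-1})$ differ by at most $C2^{k(1-d)}\Delta(B(x,C2^k))$. The mean over $B(x,1)$ is at most $\Delta(B(x,1))$. So the mean of $f$ over $B(x,r)$ is at most
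\[
C\sum_{k\geq0,\ 2^k\leq2r}2^{k(1-d)}\Delta\big(B(x,C2^k)\big).
\]
Choose $C_0$ so that all these balls lie in $B(x,C_0r)$. Each edge belongs to $B(x,C2^k)$ for at most $C2^{kd}$ vertices $x$. Summing over $x\in X$ gives the result.
\end{proof}

\end{document}
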